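\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\begin{document}

\title{Strategy-proofness and the egalitarian location of a public bad}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We ask how well a strategy-proof random rule can protect the worst-off agent when an undesirable facility has to be placed on a line segment. For $n$ agents, the optimal approximation ratio was known to lie between $3/2$ and $O(\sqrt n)$. Our main result shows that it is polylogarithmic: it is at least $\Omega(\log n)$ and at most $O(\log^2 n)$. The upper bound comes from a rule with two steps. In the first step, a scan of the reported dips preselects two locations. In the second step, a lottery with a fixed mean decides between them. The bounds are unaffected by adding agents who are known to like the facility. We also obtain a group strategy-proof rule with ratio $O(\log^3 n)$, and we prove that the ratio is polynomial if incentives must hold ordinally or if it is private information who likes the facility.
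\end{abstract}

\textit{JEL-Numbers:} D63, D71, D82.

\section{Introduction}

\subsubsection*{Motivation and main results}

A town that has to build a landfill or a power plant along a road will be judged by the situation of the person who is harmed most. The egalitarian solution is to build as far as possible from the nearest resident. However, the place from which a person wants to keep the facility away need not be observable, and a person can push the facility further off by naming a different place. It is therefore natural to restrict attention to strategy-proof rules and to ask what fraction of the optimal egalitarian welfare they can guarantee. The inverse of this fraction is the approximation ratio of the rule.

Without randomization, no positive fraction can be guaranteed \citep{FS}. For random rules the question has been open. With $n$ agents, \citet{FS} prove an asymptotic lower bound of $3/2$ on the ratio, and \citet{CLW} prove an upper bound of $O(\sqrt n)$. The latter is attained by the uniform lottery, which ignores the reports. So it was not known whether a constant ratio is possible, nor whether asking the agents improves the order of the guarantee at all.

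We answer both questions. Our rule has a two-step form that resembles the one in \citet{AGV}. They study deterministic rules when some agents have single-peaked and the others single-dipped preferences, with publicly known types. By holding the reports of one group fixed and examining what the other group can still achieve, they find that a strategy-proof rule first preselects at most two alternatives and then takes a binary decision. In their rules, the dips enter only the binary decision. In ours, the dips drive the preselection. This is compatible with truth-telling because our binary decision is a lottery that leaves every agent who could obtain a more distant pair indifferent about doing so.

Our main result (Theorem \ref{main}) states that, with $d$ single-dipped agents and any number of single-peaked agents, the optimal ratio is between $\Omega(\log d)$ and $O(\log^2 d)$. Thus no constant ratio is possible, but the reports allow an exponential improvement on the uniform lottery. For the lower bound, we hold one group fixed and limit the effect of the rest. We do not determine the exact power of the logarithm.

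Three further results show what the improvement depends on. It survives group strategy-proofness at the cost of one more logarithmic factor (Proposition \ref{group}). It is lost if truth-telling must be optimal in the sense of stochastic dominance, where the optimal ratio is $\Theta(\sqrt d)$ (Proposition \ref{ordinal}). And the ratio is again polynomial if agents can lie about their type (Proposition \ref{private}).

\subsubsection*{Related literature}

Strategy-proof deterministic rules on the line are well understood. Single-peaked preferences lead to generalized medians \citep{Moulin}, whereas single-dipped preferences leave room for a range of at most two alternatives \citep{BBM,IN,Manjunath}. \citet{AGV} unify these findings. They consider neither lotteries nor welfare guarantees.

The evaluation of strategy-proof location rules by their approximation ratio goes back to \citet{PT}. \citet{CYZ} apply it to a public bad and the sum of utilities. The works closest to this paper are \citet{FS} and \citet{CLW}. The former also introduce the model with both types of agents whose utilities we use. In their version the type is reported, which is the setting of Proposition \ref{private}. When all agents are known to be single-dipped, our model is that of both papers. We know of no later result that changes the order of either of their bounds. The egalitarian bounds of \citet{LPS} concern a different game, in which locations are public and agents report which facilities they dislike.

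Several of our tools have precedents. The second step is a mean-preserving spread in the sense of \citet{RS}, and giving priority to the rightmost suitable location is reminiscent of the martingale embedding of \citet{AY}. Guessing an unknown scale at a logarithmic cost is a standard device in mechanism design; see, for instance, \citet{HR}. Lemma \ref{colocated} is the partial group strategy-proofness of \citet{LSWZ}.

\subsubsection*{Remainder}

Section \ref{model} sets up the problem, Section \ref{results} develops the rule and states the bounds, and Section \ref{conclusion} discusses what is left open. The Appendix contains the proofs.

\section{The model}\label{model}

The set of locations is $X=[0,1]$. The set $N$ of $n$ agents is divided into two publicly known groups $A$ and $D$, with $|D|=d\geq 2$. The group $A$ may be empty. Each agent $i$ privately knows a point $x_i\in X$, called her \emph{peak} if $i\in A$ and her \emph{dip} if $i\in D$. Her utility from a facility at $y$ is
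$$u_i(x_i,y)=\begin{cases}1-|x_i-y| & \text{if } i\in A,\\ |x_i-y| & \text{if } i\in D.\end{cases}$$
A profile is a list $x=(x_i)_{i\in N}$. A \emph{rule} $f$ assigns to each profile a lottery $f(x)$ on $X$, and agents compare lotteries by expected utility. We write $V(\mu,z)=\int|z-y|\,d\mu(y)$ for the expected distance between the point $z$ and the outcome of the lottery $\mu$. We also write $t^+=\max\{t,0\}$. Logarithms are to base 2.

A non-empty group $S\subseteq N$ manipulates $f$ at $x$ via $x'_S$ if each member of $S$ obtains a strictly higher expected utility from $f(x'_S,x_{-S})$ than from $f(x)$. The rule is Strategy-Proof (SP) if no single agent can manipulate it, and Group Strategy-Proof (GSP) if no group can. Following \citet{Gibbard}, it is strategy-proof in the sense of Stochastic Dominance (SD-SP) if, for each level $t$, no agent can raise the probability that her utility is at least $t$ by misreporting. A rule is \emph{anonymous} if permuting the reports of the agents in $D$ does not affect it. A \emph{mixture} of rules draws one of them from a distribution that is independent of the profile. Mixtures of SP rules are SP, and mixtures of deterministic SP rules are SD-SP.

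The \emph{egalitarian welfare} of $y$ at $x$ is $W(x,y)=\min_{i\in N}u_i(x_i,y)$. Its maximum over $y$ is $W^*(x)>0$, and its expectation under $\mu$ is $W(x,\mu)$. The \emph{approximation ratio} of $f$ is
$$\rho(f)=\sup_x \frac{W^*(x)}{W(x,f(x))}\in[1,\infty].$$

\section{Strategy-proof rules}\label{results}

We begin by showing that it is not enough to randomize over the deterministic rules characterized in the literature.

\begin{proposition}\label{ordinal}
Each SD-SP rule $f$ satisfies $\rho(f)\geq \lfloor\sqrt{d-1}\rfloor/3$. The uniform lottery on $X$ has a ratio of at most $4\sqrt{d+1}$.
\end{proposition}

The second statement is the bound of \citet{CLW}, written for our two types of agents. By the first, a better rule must exploit the way agents trade off distances against probabilities. We build such a rule from two-step components. Throughout, let
$$k=\lceil\log(d+1)\rceil+2,\qquad\text{so that}\qquad 2^k\geq 4(d+1).$$
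A component has two parameters: a number $\theta\in(0,1/2]$, which determines the \emph{window} $[\theta,2\theta]$, and a \emph{quota} $q>0$.

\subsection*{The structure of the first step}

The first step moves through the window from right to left. It adds up the $k$-th powers of the lengths of the empty stretches it has passed, and it stops when the sum reaches the quota.

\begin{definition}\label{scan}
For each profile $x$ and each $t\in[\theta,2\theta)$, let $b_x(t)=\min(\{x_i: i\in D,\ x_i>t\}\cup\{2\theta\})$. For $y\in[\theta,2\theta]$, let
$$\Phi_x(y)=\int_y^{2\theta}k\,(b_x(t)-t)^{k-1}\,dt.$$
The \emph{stopping point} is $\omega(x)=\max(\{y\in[\theta,2\theta]:\Phi_x(y)\geq q\}\cup\{\theta\})$, and the \emph{preselected pair} is $\{0,\omega(x)\}$.
\end{definition}

The dips cut $[y,2\theta]$ into intervals, and $\Phi_x(y)$ is the sum of the $k$-th powers of their lengths.

\begin{example}\label{ex}
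Let there be three dips, at $0.2$, $0.6$ and $0.9$, so that $k=4$. Let $\theta=1/2$ and $q=0.0017$. Since $\Phi_x(0.7)=0.1^4+0.2^4=q$, the preselected pair is $\{0,0.7\}$. If the agent at $0.9$ reports $0.2$, the stopping point moves right to about $0.797$. If instead the agent at $0.6$ reports $0.8$, it moves left to about $0.603$.
\end{example}

Agents can thus move the stopping point in both directions. What they cannot do is move it to the right and past their own dip.

\begin{proposition}\label{influence}
Let $x,x'$ be profiles and let $z\in X$. If each point strictly to the right of $z$ that is a dip at $x$ is also a dip at $x'$, then $\omega(x')\leq\max\{\omega(x),z\}$.
\end{proposition}

The exponent $k$ is large enough that short stretches use up little of the quota, however many there are. It is also small enough that the scan seldom stops right next to a dip.

\begin{proposition}\label{clearance}
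Suppose that, at $x$, the window contains an open interval of length $r>0$ without dips. If $q$ is drawn uniformly from $(0,r^k]$, then $W(x,\omega(x))\geq r/(8k)$ with probability at least $1/2$.
\end{proposition}

\subsection*{The structure of the second step}

The binary decision is the unique lottery on the preselected pair whose mean is $\theta$.

\begin{definition}\label{lottery}
For $y\in[\theta,2\theta]$, the lottery $g_\theta(y)$ selects $y$ with probability $\theta/y$ and $0$ otherwise. The \emph{two-step rule} with parameters $(\theta,q)$ is $f_{\theta,q}(x)=g_\theta(\omega(x))$.
\end{definition}

The stopping point is selected with probability at least $1/2$. Moreover, for each $z\in X$,
\begin{equation}\label{distance}
V(g_\theta(y),z)=z-\theta+2\theta\,(1-z/y)^+ .
\end{equation}
Hence an agent with dip $z$ weakly gains when $y$ increases, but she is indifferent among all $y\leq z$.

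\textbf{Continuation of Example \ref{ex}}: \emph{The facility is built at $0.7$ with probability $5/7$ and at $0$ with probability $2/7$. The agent at $0.9$ has expected utility $0.4$, and she still has $0.4$ after moving the stopping point to $0.797$. The agent at $0.6$ has about $0.243$, which falls to about $0.105$ if she reports $0.8$.}

Together with Proposition \ref{influence}, equation \eqref{distance} removes all incentives to misreport.

\begin{proposition}\label{incentives}
Each mixture of two-step rules is GSP.
\end{proposition}

\subsection*{The structure imposed by strategy-proofness}

We now turn to arbitrary SP rules. In a two-step rule, an additional dip never increases the expected distance of an agent who is already present. This need not hold in general, because a rule may react to the number of agents at each point. We show that it holds approximately once we hold fixed some large crowds of random size.

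Fix sites $z_1,\ldots,z_K\in X$ and a positive integer $M$. For a finite set $T\subseteq X$ and a vector $m$ of $K$ positive integers with $|T|+\sum_h m_h\leq d$, let $x(T,m)$ be a profile with one dip at each point of $T$, a further $m_h$ dips at each site $z_h$, all remaining dips at $1$, and all peaks at $1/2$. Given an anonymous rule $f$, let $\mu(T)$ be the average of the lotteries $f(x(T,m))$ over $m\in\{1,\ldots,M\}^K$.

\begin{proposition}\label{crowds}
Let $f$ be SP and anonymous. Let $|T|+KM\leq d$, $T'\subseteq T$ and $b=|T\setminus T'|$. Then:
\begin{itemize}
\item[$(i)$] $V(\mu(T'),1)\geq V(\mu(T),1)$.
\item[$(ii)$] $V(\mu(T'),z_h)\geq V(\mu(T),z_h)-b/M$ for each site $z_h$.
\end{itemize}
\end{proposition}

Roughly speaking, clearing an area of dips can only spread the outcome out. Probability that has been placed in a small empty interval close to $0$ can then not be fully recovered when a larger interval opens further to the right. This is the source of our lower bound.

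\subsection*{The bounds}

The \emph{mirror image} of a rule reflects the profile about $1/2$, applies the rule, and reflects the outcome back. Let $f^*$ be the following mixture. Draw $j$ uniformly from $\{1,\ldots,k\}$, set $r=2^{-j}$, and draw $q$ uniformly from $(0,r^k]$. Then apply $f_{1/2,q}$ or its mirror image, each with probability $1/2$.

\begin{theorem}\label{main}
The following statements hold for any size of $A$:
\begin{itemize}
\item[$(i)$] The rule $f^*$ is SP, and $\rho(f^*)\leq 256\,k^2=O(\log^2 d)$.
\item[$(ii)$] Each SP rule $f$ satisfies $\rho(f)\geq(\log d-8)/44$.
\end{itemize}
\end{theorem}

Three comments are in order. First, the case $A=\emptyset$ replaces the bounds $3/2$ and $O(\sqrt n)$ of \citet{FS} and \citet{CLW} by $\Omega(\log n)$ and $O(\log^2 n)$. The lower bound requires no property other than SP.

Second, the asymmetry between the two groups is the reverse of the one in \citet{AGV}. There, the peaks do most of the work. Here, they can be ignored: a location that keeps some distance from both ends of $X$ gives at least that much utility to every agent in $A$.

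Third, we have not optimized the constants, and the bound in $(i)$ beats that of the uniform lottery only for very large $d$. An even mixture of the two rules is SP and comes within a factor of two of both guarantees.

\subsubsection*{Group strategy-proofness and private types}

Proposition \ref{incentives} does not cover $f^*$, which scans in both directions. We can scan in one direction only if we also guess the window. Let $f^{**}$ draw $h$ and $j$ independently and uniformly from $\{1,\ldots,k\}$, draw $q$ uniformly from $(0,2^{-jk}]$, and apply $f_{\theta,q}$ with $\theta=2^{-h}$.

\begin{proposition}\label{group}
The rule $f^{**}$ is GSP, and $\rho(f^{**})\leq 256\,k^3=O(\log^3 d)$.
\end{proposition}

Finally, suppose that each agent reports her type together with her point. SP then also excludes lies about the type, and the supremum in $\rho(f)$ also runs over the types. A single-peaked agent dislikes spreads, and she can now counteract them by posing as a single-dipped agent. No rule can both deter this and keep a polylogarithmic ratio.

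\begin{proposition}\label{private}
If types are private, each SP rule $f$ satisfies $\rho(f)\geq\lfloor (n/4)^{1/4}\rfloor/9$.
\end{proposition}

\section{Concluding remarks}\label{conclusion}

The worst-case loss of egalitarian welfare that strategy-proofness causes in the location of a public bad is unbounded, but only polylogarithmic in the number of agents who dislike the facility. The positive part of this conclusion rests on two assumptions, and neither can be dropped: agents maximize their expected distance, and the planner knows who likes the facility.

A logarithmic factor separates the two parts of Theorem \ref{main}, and we have not closed this gap. The rule $f^*$ loses one factor $k$ because it guesses the length of the longest empty stretch. The proof of the lower bound forces a loss of this order by confronting the rule with stretches of many different lengths. The rule loses a second factor $k$ because it tends to stop near one end of a stretch. We do not know how much of this second loss is necessary. Likewise, with private types the optimal ratio is now known to be polynomial, but its exponent may be anywhere between $1/4$ and $1/2$.

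\section*{Appendix}

We start with two standard facts. Both also hold with private types, where a report includes a type and anonymity refers to all permutations of $N$. The proofs are the same.

\begin{lemma}\label{colocated}
Let the agents in $S$ have the same type and the same point. If $f$ is SP, no joint misreport by $S$ raises their expected utility. If $f$ is SD-SP, no joint misreport by $S$ raises the probability that their utility is at least a given level.
\end{lemma}

\begin{proof}
Start from the joint misreport and let the members of $S$ return to the truth one at a time. The quantity in question is the same for all members. At each change it weakly increases, by the incentive constraint of the agent who changes.
\end{proof}

\begin{lemma}\label{anon}
For each SP rule $f$, there is an anonymous SP rule whose ratio is at most $\rho(f)$.
\end{lemma}

\begin{proof}
Permuting the reports of $D$ before applying $f$ gives an SP rule with the same ratio, because $W(x,\cdot)$ is invariant under such permutations. The average of these rules is anonymous. The incentive constraints and the inequality $W(x,f(x))\geq W^*(x)/\rho(f)$ are linear in the lotteries, so the average satisfies them too.
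\end{proof}

For a profile $x$, let $G(x)$ be the greatest length of an open subinterval of $X$ without dips. The dips cut $X$ into at most $d+1$ intervals, and there is no dip strictly between a location and the dip nearest to it. Hence,
\begin{equation}\label{G}
G(x)\geq\frac1{d+1}\qquad\text{and}\qquad W^*(x)\leq G(x).
\end{equation}
Also, each $i\in A$ has $u_i(x_i,y)\geq\min\{y,1-y\}$. So, if $(a,b)\subseteq X$ contains no dip, then
\begin{equation}\label{inside}
W(x,y)\geq\min\{y-a,\,b-y\}\qquad\text{for each }y\in[a,b].
\end{equation}

\subsection*{Proof of Proposition \ref{ordinal}}

Let $f$ be SD-SP and let $s=\lfloor\sqrt{d-1}\rfloor$. Let $x$ have one dip at each multiple of $1/s^2$ in $X$, all remaining dips at $1$, and all peaks at $1/2$. For $h\in\{0,\ldots,s-1\}$, let $I_h=\{y\in X:|y-h/s|<1/s\}$. No location belongs to more than two of these sets, so $f(x)(I_h)\leq 2/s$ for some $h$.

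Obtain $x'$ from $x$ by moving all dips in $H=(h/s,(h+1)/s)$ to $h/s$. At $x'$, the agents who moved share the dip $h/s$ and could jointly report as in $x$. Lemma \ref{colocated}, applied to the level $1/s$, gives
$$f(x')(H)\leq f(x')(I_h)\leq f(x)(I_h)\leq 2/s.$$
We have $W(x',y)\leq1/(2s)$ for $y\in H$ and $W(x',y)\leq 1/(2s^2)$ for $y\notin H$. Thus $W(x',f(x'))\leq 3/(2s^2)$. By \eqref{inside}, $W^*(x')\geq1/(2s)$. Therefore, $\rho(f)\geq s/3$.

For the second statement, take any profile $x$ and let $\ell_1,\ell_2,\ldots$ be the lengths of the intervals into which the dips cut $X$. By \eqref{inside}, the uniform lottery yields welfare at least $\frac14\sum_t\ell_t^2$. The sum is at least $G(x)^2$ and at least $1/(d+1)$, so it is at least their geometric mean $G(x)/\sqrt{d+1}$. The claim follows from \eqref{G}.

\subsection*{Proof of Proposition \ref{influence}}

Let $y=\omega(x')$. If $y\leq z$ or $y=\theta$, there is nothing to show. Otherwise, $y>z$ and $\Phi_{x'}(y)\geq q$. For each $t\in[y,2\theta)$, every dip of $x$ to the right of $t$ is a dip of $x'$, so $b_{x'}(t)\leq b_x(t)$. Consequently, $\Phi_x(y)\geq\Phi_{x'}(y)\geq q$, and $\omega(x)\geq y$.

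\subsection*{Proof of Proposition \ref{clearance}}

The dips divide $[\theta,2\theta)$ into at most $d+1$ cells $[a,b)$ with no dip in their interior. The function $\Phi_x$ is continuous and strictly decreasing, $\Phi_x(2\theta)=0$, and
$$\Phi_x(y)=\Phi_x(b)+(b-y)^k\qquad\text{for $y$ in the cell }[a,b).$$
Some cell has length at least $r$, so $\Phi_x(\theta)\geq r^k$. Hence, for each $q\in(0,r^k]$, the stopping point $\omega=\omega(x)$ is the unique solution of $\Phi_x(\omega)=q$.

For a cell $[a,b)$, let $\lambda$ be the length of the set of quotas in $(0,r^k]$ for which $\omega\in[a,b)$. On this set, the variable $v=q-\Phi_x(b)=(b-\omega)^k$ runs through $(0,\lambda]$, and $\lambda\leq(b-a)^k$. The numbers $\lambda$ of all cells add up to $r^k$. Below, $[a,b)$ denotes the cell that contains $\omega$, and $\varepsilon=r/(8k)$.

\textit{Step 1: We show that $b-\omega<r/2$ with probability at most $1/4$.}

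In each cell, this event requires $v<(r/2)^k$. The quotas concerned therefore have total length at most $(d+1)\,2^{-k}r^k\leq r^k/4$.

\textit{Step 2: We show that $[\,b-\omega\geq r/2$ and $\omega-a<\varepsilon\,]$ with probability at most $1/4$.}

This event can only occur in a cell of length $\ell=b-a\geq r/2$. There it requires $b-\omega>\ell-\varepsilon>0$. By Bernoulli's inequality,
$$v>(\ell-\varepsilon)^k\geq\Big(1-\frac{k\varepsilon}{\ell}\Big)\ell^k\geq\frac34\,\ell^k\geq\frac34\,\lambda.$$
So the event accounts for at most $\lambda/4$ in each cell, and for at most $r^k/4$ in total.

With probability at least $1/2$, neither event occurs. Then $b-\omega\geq r/2\geq\varepsilon$ and $\omega-a\geq\varepsilon$, and \eqref{inside} yields $W(x,\omega)\geq\varepsilon$.

\subsection*{Proof of Proposition \ref{incentives}}

We first verify \eqref{distance}. We have $|z-y|=z-y+2(y-z)^+$ for all $y,z$. Under $g_\theta(y)$, the outcome has mean $\theta$, and its expected excess over $z\geq 0$ is $(\theta/y)(y-z)^+=\theta(1-z/y)^+$. This gives \eqref{distance}.

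Now consider a profile $x$, a group $S$, and $x'=(x'_S,x_{-S})$. If $S\cap D=\emptyset$, the outcome does not change. Otherwise, let $i$ be a member of $S\cap D$ whose true dip $z=x_i$ is largest. The dips of $x$ strictly to the right of $z$ belong to agents outside $S$, so they are also dips of $x'$. By Proposition \ref{influence}, $\omega(x')\leq\max\{\omega(x),z\}$ for each $(\theta,q)$. The function $y\mapsto(1-z/y)^+$ is non-decreasing on $(0,\infty)$ and vanishes for $y\leq z$. Hence,
$$\big(1-z/\omega(x')\big)^+\leq\big(1-z/\omega(x)\big)^+ .$$
By \eqref{distance}, agent $i$ does not gain under $f_{\theta,q}$. Since the choice of $i$ does not depend on $(\theta,q)$, she does not gain under any mixture.

\subsection*{Proof of Proposition \ref{crowds}}

Proof of $(i)$. Up to a permutation of $D$, the profile $x(T,m)$ arises from $x(T',m)$ when $b$ agents with dip $1$ report the points of $T\setminus T'$. By anonymity and Lemma \ref{colocated}, $V(f(x(T',m)),1)\geq V(f(x(T,m)),1)$. Averaging over $m$ proves the claim.

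Proof of $(ii)$. Let $e_h$ be the $h$-th unit vector. The profile $x(T',m+be_h)$ is well defined, and $x(T,m)$ arises from it, up to a permutation of $D$, when $b$ agents with dip $z_h$ report the points of $T\setminus T'$. By anonymity and Lemma \ref{colocated},
$$V\big(f(x(T',m+be_h)),z_h\big)\geq V\big(f(x(T,m)),z_h\big).$$
Average over $m\in\{1,\ldots,M\}^K$. The right-hand side becomes $V(\mu(T),z_h)$. The left-hand side becomes an average over the box $\{1,\ldots,M\}^K$ shifted by $be_h$. At most a fraction $b/M$ of the shifted box lies outside the original box, and $V$ takes values in $[0,1]$. So this average is at most $V(\mu(T'),z_h)+b/M$.

\subsection*{Proof of Theorem \ref{main}}

\subsubsection*{Proof of Theorem \ref{main} $(i)$}

By Proposition \ref{incentives}, each $f_{1/2,q}$ is SP. So is its mirror image, because reflection preserves distances. Thus $f^*$ is SP.

Fix $x$ and write $G=G(x)$. One of the two halves of $X$ contains an open interval of length $G/2$ without dips. By symmetry, assume that it is $[1/2,1]$. Let $r=2^{-j}$ be the power of two with $G/4<r\leq G/2$. Then $j\geq1$, and \eqref{G} gives $2^j<4(d+1)\leq2^k$. So, with probability $1/(2k)$, the rule draws this $j$ and does not use the mirror image. In this event, Proposition \ref{clearance} shows that $W(x,\omega(x))\geq r/(8k)$ with probability at least $1/2$, and the second step selects $\omega(x)$ with probability at least $1/2$. Since welfare is never negative,
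$$W(x,f^*(x))\geq\frac1{2k}\cdot\frac14\cdot\frac r{8k}>\frac{G}{256\,k^2}\geq\frac{W^*(x)}{256\,k^2}.$$

\subsubsection*{Proof of Theorem \ref{main} $(ii)$}

By Lemma \ref{anon}, we may assume that $f$ is anonymous. We may also assume that $\rho=\rho(f)$ is finite and that $\log d\geq8$. Let
$$K=\Big\lfloor\frac{\log d}4\Big\rfloor-1\geq1,\qquad F=4^{K+1},\qquad M=3KF,\qquad z_j=\frac{4^j}F\quad(j=1,\ldots,K+1).$$
The sites are $z_1,\ldots,z_K$, and $z_{K+1}=1$. For $j\leq K$, let $T_j$ consist of $0$ and the multiples of $1/F$ in $[2z_j,1]$. Then $T_1\supseteq\cdots\supseteq T_K$ and
$$|T_1|+KM\leq(1+3K^2)F\leq16K^2\,4^K\leq16^{K+1}\leq d.$$
So Proposition \ref{crowds} applies. Write $\mu_j=\mu(T_j)$. For a lottery $\mu$ and $z>0$, define
$$Q(\mu,z)=\int(1-y/z)^+\,d\mu(y)\in[0,1].$$

\textit{Step 1: We show that $Q(\mu_{j+1},z_{j+1})\geq Q(\mu_j,z_{j+1})-1/(4K)$ for each $j<K$.}

Write $z=z_{j+1}$. The set $T_j\setminus T_{j+1}$ consists of the multiples of $1/F$ in $[z/2,2z)$, so it has $b=3zF/2$ elements. The identity $|z-y|=2(z-y)^++y-z$ and the fact that $V(\mu,1)=1-\int y\,d\mu(y)$ give
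$$2z\,Q(\mu,z)=V(\mu,z)+V(\mu,1)+z-1.$$
Adding the two inequalities of Proposition \ref{crowds}, we obtain
$$Q(\mu_{j+1},z)-Q(\mu_j,z)\geq-\frac{b}{2zM}=-\frac1{4K}.$$

\textit{Step 2: We show that $1/\rho\leq 8\,[Q(\mu_j,z_{j+1})-Q(\mu_j,z_j)]+4^{-j}$ for each $j\leq K$.}

Let $\psi(y)=(1-y/z_{j+1})^+-(1-y/z_j)^+\geq0$. On $[0,z_j]$, we have $\psi(y)=3y/(4z_j)$. On $[z_j,2z_j]$, we have $\psi(y)=1-y/(4z_j)\geq y/(4z_j)$. Thus $y\leq4z_j\psi(y)$ on $[0,2z_j]$.

Consider $x=x(T_j,m)$ for any $m\in\{1,\ldots,M\}^K$. There is a dip at $0$, so $W(x,y)\leq y$ for all $y$. If $y\geq2z_j$, there is a dip within distance $1/(2F)$ of $y$. Therefore,
$$W(x,y)\leq4z_j\,\psi(y)+\frac1{2F}\qquad\text{for each }y\in X.$$
On the other hand, $(z_j,2z_j)$ contains no dip, so $W^*(x)\geq z_j/2$ by \eqref{inside}. Hence $W(x,f(x))\geq z_j/(2\rho)$. Averaging over $m$ yields
$$\frac{z_j}{2\rho}\leq4z_j\int\psi\,d\mu_j+\frac1{2F}.$$
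Multiplying by $2/z_j$ proves the step.

\textit{Step 3: We add up the inequalities.}

By Step 1,
\begin{align*}
\sum_{j=1}^K[Q(\mu_j,z_{j+1})-Q(\mu_j,z_j)]
&=Q(\mu_K,1)-Q(\mu_1,z_1)+\sum_{j=1}^{K-1}[Q(\mu_j,z_{j+1})-Q(\mu_{j+1},z_{j+1})]\\
&\leq1+\frac14 .
\end{align*}
Step 2 then gives $K/\rho\leq10+1/3<11$. Since $K\geq(\log d-8)/4$, we conclude that $\rho\geq(\log d-8)/44$.

\subsection*{Proof of Proposition \ref{group}}

The rule is GSP by Proposition \ref{incentives}. Fix $x$ and let $(a,b)\subseteq X$ be an interval of length $G=G(x)$ without dips. Since $b\geq G$, the interval $I=(b-G/2,b)$ is contained in $(b/2,b)$. Let $h\geq1$ be such that $2^{-h}<b\leq2^{-h+1}$. By \eqref{G}, $2^{h+1}\leq4/b\leq4(d+1)$, so $h+1\leq k$. The interval $I$ lies in the union of the windows with $\theta=2^{-h}$ and $\theta=2^{-h-1}$. So one of these two windows contains an open interval of length $G/4$ without dips.

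Let $r=2^{-j}$ be the power of two with $G/8<r\leq G/4$. Then $j\geq 1$ and $2^j<8(d+1)\leq2^{k+1}$, so $j\leq k$. The rule draws this window and this $j$ with probability $1/k^2$. As in the proof of Theorem \ref{main} $(i)$,
$$W(x,f^{**}(x))\geq\frac1{k^2}\cdot\frac14\cdot\frac r{8k}>\frac{G}{256\,k^3}\geq\frac{W^*(x)}{256\,k^3}.$$

\subsection*{Proof of Proposition \ref{private}}

Let $s=\lfloor(n/4)^{1/4}\rfloor$. We may assume that $s\geq2$, that $\rho=\rho(f)$ is finite and, by Lemma \ref{anon}, that $f$ is anonymous. Let $M=s^3$, let $z_h=h/s$ for $h\in\{0,\ldots,s\}$, and let $T$ be the set of multiples of $1/s^2$ in $X$.

For $T'\subseteq T$, consider the profiles with one single-dipped agent at each point of $T'$, a single-dipped crowd and a single-peaked crowd at each $z_h$, and all remaining agents single-dipped at $1$. Let $\nu(T')$ be the average outcome of $f$ when the $2(s+1)$ crowd sizes range over $\{1,\ldots,M\}$. These profiles exist because $s^2+1+2(s+1)s^3\leq4s^4\leq n$.

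\textit{Step 1: We show that $|V(\nu(T'),z_h)-V(\nu(T),z_h)|\leq b/M$ for each $h$, where $b=|T\setminus T'|$.}

Take a profile for $T$, remove the $b$ agents who represent the points of $T\setminus T'$, and add $b$ agents to one of the two crowds at $z_h$. This is a profile for $T'$, and the $b$ added agents can restore the original profile by reporting to be single-dipped at the points of $T\setminus T'$. By Lemma \ref{colocated}, they do not gain from this. Now average over the crowd sizes as in the proof of Proposition \ref{crowds} $(ii)$. The single-dipped crowd gives $V(\nu(T'),z_h)\geq V(\nu(T),z_h)-b/M$. The single-peaked crowd, whose expected utility is $1-V(\cdot,z_h)$, gives $V(\nu(T'),z_h)\leq V(\nu(T),z_h)+b/M$.

\textit{Step 2: We find an empty interval that receives little probability.}

For $h\in\{1,\ldots,s-1\}$, let
$$\tau_h(y)=\Big(\frac1s-|y-z_h|\Big)^+=\frac12|y-z_{h-1}|+\frac12|y-z_{h+1}|-|y-z_h|.$$
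These functions add up to at most $1/s$ at each point. So there is $h$ with $\int\tau_h\,d\nu(T)\leq1/(s(s-1))\leq2/s^2$. Let $T'=T\setminus(z_h,z_{h+1})$, so that $b=s-1$. By Step 1,
$$\int\tau_h\,d\nu(T')\leq\frac2{s^2}+\frac{2b}M\leq\frac4{s^2}.$$

\textit{Step 3: We bound the ratio.}

Let $x$ be any of the profiles for $T'$. If $y\in(z_h,z_{h+1})$, then $W(x,y)\leq z_{h+1}-y=\tau_h(y)$. Otherwise, $W(x,y)\leq1/(2s^2)$. Moreover, $W^*(x)\geq1/(2s)$ by \eqref{inside}. Averaging over the crowd sizes, we obtain
$$\frac1{2s\rho}\leq\frac4{s^2}+\frac1{2s^2}.$$
Hence, $\rho\geq s/9$.

\begin{thebibliography}{99}

\bibitem[Alcalde-Unzu et~al.(2024)]{AGV}
\textsc{Alcalde-Unzu, J., O.~Gallo, and M.~Vorsatz} (2024): ``Strategy-proofness with single-peaked and single-dipped preferences,'' arXiv preprint, version of March 2024.

\bibitem[Az\'ema and Yor(1979)]{AY}
\textsc{Az\'ema, J. and M.~Yor} (1979): ``Une solution simple au probl\`eme de Skorokhod,'' \emph{S\'eminaire de Probabilit\'es XIII}, 90--115.

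\bibitem[Barber\`a et~al.(2012)]{BBM}
\textsc{Barber\`a, S., D.~Berga, and B.~Moreno} (2012): ``Domains, ranges and strategy-proofness: the case of single-dipped preferences,'' \emph{Social Choice and Welfare}, 39, 335--352.

\bibitem[Chan et~al.(2025)]{CLW}
\textsc{Chan, H., J.~Lin, and C.~Wang} (2025): ``Obnoxious facility location problems: strategyproof mechanisms optimizing $L_p$-aggregated utilities and costs,'' arXiv:2512.18620.

\bibitem[Cheng et~al.(2013)]{CYZ}
\textsc{Cheng, Y., W.~Yu, and G.~Zhang} (2013): ``Strategy-proof approximation mechanisms for an obnoxious facility game on networks,'' \emph{Theoretical Computer Science}, 497, 154--163.

\bibitem[Feigenbaum and Sethuraman(2015)]{FS}
\textsc{Feigenbaum, I. and J.~Sethuraman} (2015): ``Strategyproof mechanisms for one-dimensional hybrid and obnoxious facility location models,'' in \emph{Workshops at the Twenty-Ninth AAAI Conference on Artificial Intelligence}; arXiv:1412.3414.

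\bibitem[Gibbard(1977)]{Gibbard}
\textsc{Gibbard, A.} (1977): ``Manipulation of schemes that mix voting with chance,'' \emph{Econometrica}, 45, 665--681.

\bibitem[Hartline and Roughgarden(2008)]{HR}
\textsc{Hartline, J.~D. and T.~Roughgarden} (2008): ``Optimal mechanism design and money burning,'' in \emph{Proceedings of the 40th ACM Symposium on Theory of Computing}, 75--84.

\bibitem[Ibara and Nagamochi(2012)]{IN}
\textsc{Ibara, K. and H.~Nagamochi} (2012): ``Characterizing mechanisms in obnoxious facility game,'' in \emph{Combinatorial Optimization and Applications (COCOA 2012)}, 301--311.

\bibitem[Li et~al.(2021)]{LPS}
\textsc{Li, F., C.~G. Plaxton, and V.~B. Sinha} (2021): ``The obnoxious facility location game with dichotomous preferences,'' arXiv:2109.05396.

\bibitem[Lu et~al.(2010)]{LSWZ}
\textsc{Lu, P., X.~Sun, Y.~Wang, and Z.~A. Zhu} (2010): ``Asymptotically optimal strategy-proof mechanisms for two-facility games,'' in \emph{Proceedings of the 11th ACM Conference on Electronic Commerce}, 315--324.

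\bibitem[Manjunath(2014)]{Manjunath}
\textsc{Manjunath, V.} (2014): ``Efficient and strategy-proof social choice when preferences are single-dipped,'' \emph{International Journal of Game Theory}, 43, 579--597.

\bibitem[Moulin(1980)]{Moulin}
\textsc{Moulin, H.} (1980): ``On strategy-proofness and single peakedness,'' \emph{Public Choice}, 35, 437--455.

\bibitem[Procaccia and Tennenholtz(2013)]{PT}
\textsc{Procaccia, A.~D. and M.~Tennenholtz} (2013): ``Approximate mechanism design without money,'' \emph{ACM Transactions on Economics and Computation}, 1(4), Article 18.

\bibitem[Rothschild and Stiglitz(1970)]{RS}
\textsc{Rothschild, M. and J.~E. Stiglitz} (1970): ``Increasing risk: I. A definition,'' \emph{Journal of Economic Theory}, 2, 225--243.

\end{thebibliography}

\end{document}
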